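\documentclass{amsart}

\newcommand{\ext}{\operatorname{ext}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\PMF}{\mathcal{PMF}}
\newcommand{\TT}{\mathcal{T}}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{fact}{Fact}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}

\title[A short proof that thin-framed triangles are thin]
{A short proof that thin-framed Teichm\"uller triangles are thin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Overview}

We give a short proof of Duchin's theorem \cite{duchin} that ``thin-framed
triangles are thin'' in the Teichm\"uller space $T_g$ of a closed surface of
genus $g\ge2$. Take a geodesic triangle $\triangle xyz$ with longest side
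$\overline{yz}$, and let $w$ be the point of that side which is as far from
$y$ as $x$ is. We show (Theorem A) that if $w$ lies in a thick part $K$, then
\[
d_T(x,w)\le d_T(y,x)+d_T(x,z)-d_T(y,z)+C,
\]
where $C$ depends only on $K$. This is the linear estimate of \cite{duchin}
with two improvements: the slope is $1$, and the three vertices need not be
thick.

One point about the statement needs care. In \cite{duchin} the linear rate is
printed with no additive error and no lower bound on the scale at which it
applies. Read literally, at arbitrarily small scales, that is false
(Proposition~\ref{false}). We prove the linear rate above every fixed positive
scale, and the thin-triangle property itself at all scales.

The Teichm\"uller metric is neither Busemann non-positively curved
\cite{masur-class} nor Gromov hyperbolic \cite{masur-wolf}, so theorems about
thin triangles need some thickness hypothesis. Apart from \cite{duchin}, the
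closest results are these.
\begin{enumerate}
\item Kent and Leininger \cite[Theorem 4.4]{kl} show that triangles contained
in a thick part are thin. They use Minsky's contraction theorem \cite{minsky}
and Masur's theorem on asymptotic rays.
\item Rafi \cite{rafi} shows that a long thick subsegment of one side comes
close to another side. He uses hyperbolicity of the curve complex and
subsurface projections.
\item Dowdall, Duchin and Masur \cite[Theorem A]{ddm} extend this to long
subsegments of which a definite proportion is thick.
\end{enumerate}
These hypotheses are not available when a side is known to be thick only at
isolated moments, and the only earlier argument for Duchin's theorem that we
know of is the original one. It selects curves of moderate length at $y$ and
at $z$, estimates their slopes in the flat structure pointing from $w$ to $x$,
and bounds their intersection numbers in two incompatible ways, using pants
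decompositions, cylinders and zippered rectangles.

We keep one idea from that argument: to estimate the length of a curve by
travelling around the triangle in both directions \cite[Lemma 5]{duchin}. Our
change is to treat the horizontal and vertical lengths at $w$ separately,
bounding the first by way of $z$ and the second by way of $y$. The estimate
then holds for \emph{every} curve, so Kerckhoff's distance formula finishes
the proof at once. Comparing extremal length with intersection numbers against
the two foliations of a geodesic, in combination with Kerckhoff's formula, is
also the method of Minsky \cite{minsky}.

\subsection{Random walks}

Duchin's motivation was to adapt the multiplicative ergodic theorem of
Karlsson and Margulis \cite{km} to the mapping class group. Let $\mu$ be a
probability measure on $\Mod(g)$, let $\omega_0,\omega_1,\dots$ be independent
with law $\mu$, and fix $y\in T_g$. Put
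\[
y_n=\omega_0\cdots\omega_{n-1}y,\qquad r_n=d_T(y,y_n).
\]
If $\mu$ has finite first moment, meaning that $r_1$ is integrable, then by
Kingman's subadditive ergodic theorem $r_n/n$ tends almost surely to a
constant $A$.

\begin{thmb}[Duchin]
Suppose that $\mu$ has finite first moment, that its support generates a
non-elementary group, and that $A>0$. Let $K$ be a thick part. Almost surely,
the ray $\gamma$ from $y$ to the limit of $(y_n)$ in the Thurston boundary
satisfies
\[
\lim_{n\to\infty}\frac1n\,d_T\bigl(y_n,\gamma(An)\bigr)\,
\chi_K\bigl(\gamma(r_n)\bigr)=0 .
\]
\end{thmb}

Tiozzo \cite{tiozzo} has since removed the factor $\chi_K$, by an ergodic
argument that involves no triangle comparison. We include the deduction of
Theorem B in \S3 to show that our form of Theorem A does all that the original
was used for.

\section{Comparing triangles}

\subsection{The thin-frame condition}

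For a triangle $\triangle xyz$ in $T_g$ with longest side $\overline{yz}$, write
\[
a=d_T(x,y),\qquad b=d_T(x,z),\qquad c=d_T(y,z),\qquad s=a+b-c .
\]
We call $s$ the \emph{defect}. Let $w\in\overline{yz}$ be the point with
$d_T(y,w)=a$, and put $d=d_T(x,w)$. In a tree we would have $d=s$.

\begin{definition}[\cite{duchin}]
\emph{Thin-framed triangles are thin} in a family of triangles if there is a
function $f$, with $f(t)\to0$ as $t\to0$, such that every triangle of the
family satisfies
\begin{equation}\tag{$\star$}
s<a\rho\quad\Longrightarrow\quad d<a f(\rho)
\end{equation}
for all $\rho>0$.
\end{definition}

A \emph{thick part} $K=K(\epsilon)$ is the set of points of $T_g$ whose
hyperbolic metric has no closed geodesic shorter than $\epsilon$. Let $\TT_M$
be the family of triangles with $x,y,z,w\in K$ and $a,b,c>M$. Theorem A of
\cite{duchin} asserts that, for large $M$, thin-framed triangles are thin in
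$\TT_M$, with $f(t)=kt$ and $k=k(K)$. The linear rate is a large-scale
phenomenon. The argument in \cite{duchin} concerns sequences with
$a,b,c\to\infty$, and the model for it is the inequality $d\le s+\delta$ in a
$\delta$-hyperbolic space \cite[Proposition 2(3)]{duchin}. We prove that same
inequality in \S2.3, and treat small scales in \S2.4.

\subsection{Background}

For $p\in T_g$ and an essential simple closed curve $\alpha$, let
\[
E_p(\alpha)=\ext_p(\alpha)^{1/2}.
\]
Thus $E_p(\alpha)$ is the supremum, over conformal metrics of area one on $p$,
of the infimal length of a curve homotopic to $\alpha$. Let $Q^1$ be the
bundle of unit-area holomorphic quadratic differentials over $T_g$. Each
$\phi\in Q^1$ has a vertical measured foliation $V_\phi$ and a horizontal one
$H_\phi$, with transverse measures $|\mathrm{Re}\sqrt\phi|$ and
$|\mathrm{Im}\sqrt\phi|$. Theorem A rests on four classical facts.

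\begin{fact}[Teichm\"uller; see \cite{gardiner}]\label{teich}
Any two points of $T_g$ are joined by a unique geodesic. Unit-speed geodesics
are the projections of orbits of the flow $g_t$ on $Q^1$, and
\[
V_{g_t\phi}=e^{t}V_\phi,\qquad H_{g_t\phi}=e^{-t}H_\phi .
\]
Closed balls are compact, and spheres of positive radius are homeomorphic to
$S^{6g-7}$.
\end{fact}

\begin{fact}[Kerckhoff \cite{kerckhoff}]\label{kerck}
For $p,p'\in T_g$,
\[
e^{d_T(p,p')}=\sup_\alpha\frac{E_p(\alpha)}{E_{p'}(\alpha)} .
\]
The function $E$ extends continuously to $T_g\times\MF$, homogeneously of
degree one in the foliation. In particular $E_p\le e^{d_T(p,p')}E_{p'}$ on
$\MF$.
\end{fact}

\begin{fact}[\cite{flp,bonahon,hm,gm}]\label{mf}
The space $\PMF$ is compact, and intersection number is continuous on
$\MF\times\MF$ and homogeneous in each variable. The foliations
$V_\phi,H_\phi$ depend continuously on $\phi$, and they jointly fill: no
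nonzero $\lambda\in\MF$ has $i(\lambda,V_\phi)=i(\lambda,H_\phi)=0$.
\end{fact}

\begin{fact}[Mumford \cite{mumford}]\label{mumford}
$\Mod(g)$ acts cocompactly on each thick part $K$, and hence on the part of
$Q^1$ lying over $K$.
\end{fact}

The following comparison is standard (compare \cite[Fact 4]{duchin}).

\begin{lemma}\label{compare}
Let $\phi\in Q^1$ lie over $p$, and put
$L_\phi(\lambda)=\max\{i(\lambda,V_\phi),\,i(\lambda,H_\phi)\}$.
For every simple closed curve $\alpha$,
\begin{enumerate}
\item $L_\phi(\alpha)\le E_p(\alpha)$;
\item if $p\in K$, then $E_p(\alpha)\le e^{C}L_\phi(\alpha)$, where $C>0$
depends only on $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The flat metric of $\phi$ is conformal and has area one, and the flat length
of a curve is at least each of its two transverse measures. This gives (1).

By Facts~\ref{kerck} and~\ref{mf}, the ratio $E_p(\lambda)/L_\phi(\lambda)$ is
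a finite continuous function on $Q^1\times\PMF$. It is $\Mod(g)$-invariant and
$\PMF$ is compact, so by Fact~\ref{mumford} it is bounded over $K$. This
gives (2).
\end{proof}

\subsection{The thin triangle theorem}

\begin{thma}
Let $K\subset T_g$ be a thick part, and let $C=C(K)$ be as in
Lemma~\ref{compare}. Every triangle with $w\in K$ satisfies
\[
a+b-c\ \le\ d\ \le\ a+b-c+C .
\]
Consequently, for any $\sigma>0$, these triangles satisfy $(\star)$ with
$f(t)=(1+C/\sigma)\,t$ whenever $a\rho\ge\sigma$.
\end{thma}

\begin{proof}
The lower bound is the triangle inequality $b\le d+(c-a)$.

Choose $\phi\in Q^1$ over $w$ so that $g_{c-a}\phi$ lies over $z$ and
$g_{-a}\phi$ lies over $y$. Let $\alpha$ be any simple closed curve. Using
Fact~\ref{teich}, Lemma~\ref{compare}(1) and Fact~\ref{kerck}, in that order,
\begin{align*}
e^{c-a}\,i(\alpha,V_\phi)&=i(\alpha,V_{g_{c-a}\phi})\le E_z(\alpha)
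   \le e^{b}E_x(\alpha),\\
e^{a}\,i(\alpha,H_\phi)&=i(\alpha,H_{g_{-a}\phi})\le E_y(\alpha)
   \le e^{a}E_x(\alpha).
\end{align*}
Since $s=a+b-c\ge0$, these say that $L_\phi(\alpha)\le e^{s}E_x(\alpha)$.
Since $w\in K$, Lemma~\ref{compare}(2) gives
\[
E_w(\alpha)\le e^{s+C}E_x(\alpha).
\]
This holds for every $\alpha$, so $d\le s+C$ by Kerckhoff's formula.

Finally, if $s<a\rho$ and $a\rho\ge\sigma$, then
$d<a\rho+C\le(1+C/\sigma)\,a\rho$.
\end{proof}

For example, $\sigma=1$ gives $f(t)=kt$ with $k=1+C$. Taking $\sigma$ large
instead, we see that for any $k>1$ and $\rho_0>0$, the family $\TT_M$ satisfies
$(\star)$ with $f(t)=kt$ for all $\rho\ge\rho_0$, as soon as
$M\ge C/((k-1)\rho_0)$.

\begin{remark}
The position of $w$ on the side plays no role in the argument. For any
$x,y,z\in T_g$ and any $w\in\overline{yz}\cap K$, the same two lines give
\[
d_T(x,w)+d_T(y,z)\le
\max\{d_T(x,y)+d_T(w,z),\ d_T(x,z)+d_T(w,y)\}+C ,
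\]
which is Gromov's four-point inequality for this configuration.
\end{remark}

\subsection{Small scales}

It remains to consider $a\rho\to0$. Nothing in this subsection is needed for
Theorems A and B. We first show that the condition $a\rho\ge\sigma$ cannot be
deleted.

\begin{proposition}\label{false}
If the thick part $K$ is large enough, then there are no constants $M,k>0$
such that $\TT_M$ satisfies $(\star)$ with $f(t)=kt$ for all $\rho>0$.
\end{proposition}

\begin{proof}
We use that $d_T$ is $C^1$ off the diagonal (Earle \cite{earle}). We also use
that $d_T$ comes from a continuous Finsler norm \cite{royden}, so that it is
locally bi-Lipschitz to the Euclidean distance in a chart.

The axis of a pseudo-Anosov class has compact image in moduli space, so it
lies in the interior of every large $K$. Given $M$ and $k$, choose $y,w,z$ in
this order on the axis, with $a=d_T(y,w)>M$ and $d_T(w,z)>M$. The function
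\[
s(x)=d_T(y,x)+d_T(x,z)-d_T(y,z)
\]
is nonnegative, vanishes at $w$, and is differentiable there. Its derivative
at $w$ is therefore zero, and $s(x)=o(d_T(x,w))$ as $x\to w$.

The sphere of radius $a$ about $y$ has no isolated points, so it contains
points $x\ne w$ arbitrarily close to $w$. For $x$ close enough,
$\triangle xyz$ has longest side $\overline{yz}$ and comparison point $w$,
belongs to $\TT_M$, and satisfies $s<d/k$. With $\rho=d/(ka)$ we have
$s<a\rho$ but $d=ak\rho$, contrary to $(\star)$.
\end{proof}

Only the rate fails at small scales. The property itself holds exactly as
defined, for every $M$. To see this we need one more classical fact.

\begin{fact}[\cite{kerckhoff}, {\cite[\S5]{gm}}]\label{gm}
If $\phi\in Q^1$ lies over $p$, then $E_p(V_\phi)=E_p(H_\phi)=1$. For every
$x\in T_g$ we have $E_x(V_\phi)E_x(H_\phi)\ge1$, with equality only if $x$ is
on the Teichm\"uller line determined by $\phi$.
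\end{fact}

\begin{proposition}\label{allscales}
For every $M>0$, thin-framed triangles are thin in the family of all triangles
with $w\in K$ and $a>M$, and in particular in $\TT_M$. The bounding function
can be chosen with $f(t)\le t+C/M$.
\end{proposition}

\begin{proof}
Let $\eta(t)$ be the supremum of $d-s$ over triangles with $w\in K$ and
$s\le t$. Then $\eta$ is nondecreasing, and $0\le\eta\le C$ by Theorem A. We
claim that $\eta(t)\to0$ as $t\to0$.

If not, there are triangles with $w_n\in K$, $s_n\to0$, and $d_n$ bounded away
from zero. Let $\phi_n$ be the differential over $w_n$ used in the proof of
Theorem A. The $d_n$ are bounded above by that theorem. So, after applying
mapping classes and passing to a subsequence, $\phi_n$ converges to some $\phi$
over a point $w$, and $x_n\to x\ne w$. By Facts~\ref{teich}, \ref{kerck}
and~\ref{gm},
\[
E_{x_n}(V_{\phi_n})\le e^{b_n}E_{z_n}(V_{\phi_n})=e^{s_n},\qquad
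E_{x_n}(H_{\phi_n})\le e^{a_n}E_{y_n}(H_{\phi_n})=1 .
\]
In the limit, $E_x(V_\phi)\le1$ and $E_x(H_\phi)\le1$. By Fact~\ref{gm}, some
$g_\tau\phi$ lies over $x$, and the two inequalities become $e^{-\tau}\le1$
and $e^{\tau}\le1$. Thus $\tau=0$ and $x=w$. This contradiction proves the
claim.

Now set $f(t)=t+\sup_{u>M}\eta(ut)/u$, so that $f(t)\le t+C/M$. If $s<a\rho$,
then $d\le s+\eta(a\rho)<af(\rho)$. Separating the cases $u\le t^{-1/2}$ and
$u>t^{-1/2}$ gives
\[
f(t)\le t+\max\bigl\{\eta(\sqrt t)/M,\ C\sqrt t\bigr\},
\]
which tends to zero with $t$.
\end{proof}

\section{Application to random walks}

The deduction of Theorem B follows Duchin's. We keep the notation and
hypotheses of \S1.2, and write $\gamma_m$ for the ray from $y$ through $y_m$.

\subsection{Ergodic and Teichm\"uller input}

\begin{fact}[Karlsson--Margulis {\cite[Proposition 4.2]{km}}]\label{km}
Almost surely, for every $\delta>0$ there are an integer $N$ and infinitely
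many $m$ such that
\[
r_m-d_T(y_n,y_m)\ge(A-\delta)n\qquad\text{for all }N\le n\le m .
\]
\end{fact}

\begin{fact}\label{conv}
Almost surely, $y_m$ converges in the Thurston compactification to a uniquely
ergodic foliation (Kaimanovich--Masur \cite[Theorem 2.2.4]{kaim}). For such a
sequence, the initial differentials of the rays $\gamma_m$ converge to that of
the ray $\gamma$ from $y$ to this foliation (Masur \cite{masur-two}). Hence
$\gamma_m(t)\to\gamma(t)$ for each $t\ge0$.
\end{fact}

\subsection{Proof of Theorem B}

Take a sample path for which $r_n/n\to A$ and Facts~\ref{km} and~\ref{conv}
hold. Choose a thick part $K'$ containing the $1$-neighborhood of $K$, and put
$C'=C(K')$. Fix $0<\delta<A$, let $N$ be as in Fact~\ref{km}, and consider any
$n\ge N$ with $\gamma(r_n)\in K$.

Let $m$ be one of the indices given by Fact~\ref{km}. For large $m$, the
triangle with vertices $y_n,y,y_m$ has longest side $\overline{yy_m}$, and its
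comparison point $\gamma_m(r_n)$ lies in $K'$ by Fact~\ref{conv}. Its defect
is at most $r_n-(A-\delta)n$. By Theorem A,
\[
d_T\bigl(y_n,\gamma_m(r_n)\bigr)\le r_n-(A-\delta)n+C'.
\]
Let $m\to\infty$ along these indices, and then move along $\gamma$ from time
$r_n$ to time $An$. This gives
\[
d_T\bigl(y_n,\gamma(An)\bigr)\le 2\,|r_n-An|+\delta n+C'.
\]
Since $r_n/n\to A$, the expression in Theorem B has upper limit at most
$\delta$. As $\delta$ was arbitrary, the theorem follows. \qed

\end{document}
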